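\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathbf F}
\newcommand{\CC}{\mathbf C}
\newcommand{\PP}{\mathbf P}
\newcommand{\Af}{\mathbf A_f^p}
\newcommand{\Ql}{\Q_{\ell}}
\newcommand{\g}{\mathfrak g}
\newcommand{\bb}{\mathfrak b}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\GG}{\mathsf G}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[Powers of cubic fourfolds]{On the Tate Conjecture for Powers of Cubic Fourfolds Over Finitely Generated Fields}
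\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zarhin proved the Tate conjecture for all powers of an ordinary cubic
fourfold over a finite field. We extend this to finitely generated fields
of odd characteristic, provided that the monodromy Lie algebra is not
semisimple; over a finite field this condition is automatic. In the
semisimple case we reduce the conjecture to explicit determinant classes.
The main step holds for every smooth cubic fourfold over every finitely
generated field of positive characteristic: all Tate classes in the
exterior square of the primitive cohomology are algebraic.
\end{abstract}
\maketitle

\section{Introduction}

Let $k$ be a field finitely generated over $\F_p$, let $\bar k$ be an
algebraic closure, and put $G(k)=\Aut(\bar k/k)$. Fix a prime $\ell\ne p$.
For a smooth projective variety $X$ over $k$ put $X_a=X\times_k\bar k$.
An element of $H^{2m}(X_a,\Ql)(m)$ is a {\sl Tate class} if it is fixed by
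an open subgroup of $G(k)$. It is {\sl algebraic} if it is a linear
combination of classes of cycles on $X_a$. We say that the Tate conjecture
holds for $X$ if all Tate classes on $X$ are algebraic. By averaging, this
amounts to the usual conjecture \cite{T} over all finite extensions of $k$.

Let $Y\subset\PP^5$ be a smooth cubic fourfold over $k$. Its cohomology is
spanned by the powers of the hyperplane class together with the
$22$-dimensional primitive part
$$V\subset H^4(Y_a,\Ql)(2).$$
Let $\g\subset\so(V)$ be the Lie algebra of the Zariski closure of the
image of $G(k)$.

The Tate conjecture for $Y$ itself was proved over finite fields by Levin
\cite{L} for ordinary $Y$ and by Charles \cite{C} for $p\ge5$. It is now
known for all $k$ of odd characteristic (Madapusi Pera \cite[\S5.14]{MP})
and for finite fields of characteristic $2$ \cite[Theorem 4.9]{AKPW}.
Zarhin \cite{Z3} proved it for all powers $Y^r$ when $k$ is finite and $Y$
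is ordinary. For K3 surfaces over finite fields, Ito, Ito and Koshikawa
treated all squares \cite{IIK1} and certain higher powers \cite{IIK2}.

Our purpose is to pass from finite to finitely generated fields. The main
result (Corollary \ref{main}) reads as follows.

\smallskip
{\sl Let $Y$ be an ordinary cubic fourfold over a finitely generated field
of odd characteristic. If $\g$ is not semisimple, then the Tate conjecture
holds for $Y^r$ for every $r$.}
\smallskip

Over a finite field, $\g$ is commutative and nonzero for ordinary $Y$, so
the hypothesis is automatic. It also holds for families with as many as ten
moduli (Example \ref{cyclic}). The restriction on $p$ serves only to quote
the Tate conjecture for $Y$ itself, and Theorem \ref{four} contains
Zarhin's theorem in every characteristic. When $\g$ is semisimple, we show
that the conjecture for all powers is equivalent to the algebraicity of at
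most seven determinant classes. We do not prove that these are algebraic.

The cycles used in \cite{Z3} are graphs of powers of Frobenius, and over an
infinite field $Y$ has in general no such endomorphism. Their replacement is
Theorem \ref{skew}: {\sl every Tate class in $\wedge^2V$ is algebraic}.
This holds for all $Y$, ordinary or not, and all $p$. Over any finite field
it yields the Tate conjecture for $Y^2$, and for all powers of $Y$ in
several non-ordinary cases, including heights $7$ and $11$
(Corollary \ref{finite}).

The idea of lifting self-isogenies of the Kuga--Satake variety and then
using the algebraicity of Hodge isometries comes from \cite{IIK1}; see also
Yang \cite{Ya}. We combine it with theorems of Markman \cite{M} and of
Kisin, Madapusi Pera and Shin \cite{KMS}. Our variation is to use only
isogenies that are $p$-adically close to the identity. They barely move a
given lifting of $Y$, so the local Torelli theorem in characteristic zero
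suffices. We do not need the algebraicity of the Kuga--Satake
correspondence, which was announced for K3 surfaces in a preprint
\cite{O} that has since been withdrawn. The description of $\g$ for
ordinary $Y$ parallels Zarhin's description of Hodge groups \cite{Z1}. For
odd $p$ it is also a consequence of work of Jiang \cite{J}; we give a short
direct proof.

Section \ref{lie} contains the linear algebra. Section \ref{adic} collects
facts about correspondences and Frobenius eigenvalues. In Section
\ref{tate} we construct cycles on $Y^2$, and in Section \ref{powers} we
prove the main theorem.

Throughout, $C$ is an algebraic closure of $\Ql$, and a subscript $C$
denotes extension of scalars. Algebraicity of a class may be tested after
this extension.

\section{Lie algebras and tensor invariants}
\label{lie}

In this section $U$ is a finite-dimensional $C$-vector space with a
nondegenerate symmetric form. We identify $\wedge^2U$ with $\so(U)$ by
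$$(a\wedge b)(u)=(b,u)a-(a,u)b .$$

\begin{defn}
An element of $\so(U)$ is {\sl elementary} if it has the form $e\wedge f$
with $e,f$ isotropic and $(e,f)=1$. Thus it is diagonalizable, and its
nonzero eigenvalues are $1$ and $-1$, both simple.

A {\sl block} is a nonzero nondegenerate subspace $B\subset U$ together
with a Lie algebra $\bb\subset\wedge^2B$ of one of two kinds:
\begin{itemize}
\item {\sl orthogonal}: $\dim B\ge3$ and $\bb=\so(B)$;
\item {\sl linear}: $B=W\oplus W'$ with $W,W'$ totally isotropic, and
$\bb=W\wedge W'\cong\gl(W)$.
\end{itemize}
\end{defn}

The next statement is a variant of the classification in \cite{Z1}.

\begin{lem}
\label{blocks}
Let $\mathfrak a\subset\so(U)$ be a Lie subalgebra on which the trace form
is nondegenerate. Then there are blocks $(B_i,\bb_i)$ and decompositions
$$U=B_1\perp\dots\perp B_t\perp U',\qquad
\mathfrak a=\bb_1\oplus\dots\oplus\bb_t\oplus\mathfrak a',\qquad
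\mathfrak a'\subset\so(U'),$$
such that every elementary element of $\mathfrak a$ kills $U'$.
\end{lem}

\begin{proof}
Let $\xi=e\wedge f\in\mathfrak a$ be elementary. The eigenspaces of
$\operatorname{ad}\xi$ on $\mathfrak a$ are $\mathfrak a_0$,
$\mathfrak a_1=e\wedge P$ and $\mathfrak a_{-1}=f\wedge Q$, where $P$ and
$Q$ are subspaces of $\{e,f\}^{\perp}$. The algebra $\mathfrak a_0$
preserves $Ce$, $Cf$, $P$ and $Q$. For $a\in P$ and $b\in Q$ we have
$$\tr\bigl((e\wedge a)(f\wedge b)\bigr)=-2(a,b),\qquad
[e\wedge a,f\wedge b]=-a\wedge b-(a,b)\xi .$$
By the first formula $P$ and $Q$ are perfectly paired. By the second,
$P\wedge Q\subset\mathfrak a_0$. Hence for $a,a'\in P$ and $b\in Q$
$$(a\wedge b)(a')=(b,a')a-(a,a')b\in P .$$
If $P$ is not totally isotropic, this gives $Q\subset P$, and so $P=Q$.
By symmetry the same holds if $Q$ is not totally isotropic. In these cases
$B=Ce\oplus Cf\oplus P$ is an orthogonal block with
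$\bb\subset\mathfrak a$. In the remaining case $W=Ce\oplus Q$ and
$W'=Cf\oplus P$ define a linear block with $\bb\subset\mathfrak a$.

In both cases $\mathfrak a_{\pm1}\subset\bb$. Therefore $\mathfrak a$
preserves $B$, and in the linear case also $W$ and $W'$. So $\mathfrak a$
acts on $B$ through $\bb$, and
$\mathfrak a=\bb\oplus(\mathfrak a\cap\so(B^\perp))$. The trace form is
nondegenerate on the second summand.Repeat the construction until the remaining summand $\mathfrak a'$ has no
elementary element. An elementary element of $\mathfrak a$ preserves each
summand of $U$, and its two eigenlines with nonzero eigenvalue lie in the
same summand. That summand cannot be $U'$.
\end{proof}

\begin{lem}
\label{gen}
Suppose that $\mathfrak a\subset\so(U)$ acts semisimply and that no
irreducible constituent of $U$ is self-dual. Then $\End_{\mathfrak a}(U)$
is spanned by products of its skew-adjoint elements.
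\end{lem}

\begin{proof}
Let $\epsilon$ be the projector onto an isotypic component. Its adjoint
$\epsilon^*$ is the projector onto a different component. Hence
$s=\epsilon-\epsilon^*$ is skew and $\epsilon=(s+s^2)/2$. If
$a\in\epsilon\End_{\mathfrak a}(U)$, then $a=\epsilon(a-a^*)$.
\end{proof}

\begin{rem}
\label{weyl}
We shall use the first fundamental theorem of invariant theory
\cite[Ch.~II]{W} in the following form. Products of tensors are taken with
the tensor factors in any order.
\begin{enumerate}
\item[(i)] Let $\mathfrak a=\bigoplus\gl(W_i)$, and let $M$ be a sum of
copies of the $W_i$, their duals and the trivial module. Then
$(M^{\otimes r})^{\mathfrak a}$ is spanned by products of invariants of
$M$ and of $M^{\otimes2}$.
\item[(ii)] Let $\mathfrak a=\bigoplus\so(B_i)$ with $\dim B_i\ge3$, and let
$M=M_0\oplus\bigoplus B_i$ with $M_0$ trivial. Then
$(M^{\otimes r})^{\mathfrak a}$ is spanned by products of elements of $M_0$,
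of the tensors $\delta_i\in B_i^{\otimes2}$ dual to the forms, and of
elements of the lines $\det B_i\subset B_i^{\otimes\dim B_i}$. For the
invariants of $\prod\mathrm O(B_i)$ the lines $\det B_i$ are not needed.
\end{enumerate}
\end{rem}

\section{$\ell$-adic cohomology}
\label{adic}

Let $Y$ be a smooth cubic fourfold over $k$, with hyperplane class
$\mathfrak l$. We write $\mathcal G\subset\mathrm O(V)$ for the Zariski
closure of the image of $G(k)$, so that $\g=\Lie\mathcal G$. Put
$$M=\bigoplus_{i=0}^4H^{2i}(Y_a,\Ql)(i)
=V\oplus\bigoplus_{i=0}^4\Ql\,\mathfrak l^i,\qquad
N=V^{\g},\qquad T=N^\perp\subset V .$$
By the K\"unneth formula, the Tate classes on $Y^r$ of all codimensions
span $(M^{\otimes r})^{\g}$. None of $\g$, $N$, $T$ changes under finite
extensions of $k$.

The cup product identifies $\End(V)$ with
$V\otimes V\subset H^8(Y_a^2,\Ql)(4)$. We call an endomorphism of $V$ a
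{\sl rational correspondence} if it is the class of a cycle with
coefficients in $\Q$. Rational correspondences form a $\Q$-algebra stable
under adjunction. Its identity is
$\Delta-\frac13\sum_i\mathfrak l^i\times\mathfrak l^{4-i}$.

Suppose now that $k$ is finite, and let $\gamma$ be the geometric Frobenius
acting on $V$. By Deligne's theorem, its characteristic polynomial lies in
$\Z[1/p][t]$ and all its complex roots have absolute value $1$. This is also
the characteristic polynomial of Frobenius on the corresponding crystalline
cohomology \cite{KM}, whose Hodge slopes are $-1,0,1$ with multiplicities
$1,20,1$. The Newton polygon has integral vertices and lies above the Hodge
polygon \cite{Mz}. So either all Newton slopes vanish, or the nonzero ones
are $\pm1/h$, each with multiplicity $h$, for an integer $1\le h\le11$.
This $h$ is the {\sl height} of $Y$, and $Y$ is {\sl ordinary} if $h=1$.

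The next lemma follows the known arguments for K3 surfaces: see \cite{YY}
for (i) and \cite{Z2} for case (a) of (ii).

\begin{lem}
\label{eigen}
Let $k$ be finite and let $Y$ have height $h$. Assume that the eigenvalues
of $\gamma$ generate a torsion-free group. Let $\Sigma$ be the set of
eigenvalues different from $1$, and let $n$ be their number, counted with
multiplicity.
\begin{enumerate}
\item[(i)] The set $\Sigma$ is a single orbit of
$\operatorname{Gal}(\bar\Q/\Q)$. The common multiplicity $e$ of its elements
divides $h$.
\item[(ii)] Representatives of the pairs
$\{\lambda,\lambda^{-1}\}\subset\Sigma$ are multiplicatively independent in
each of the following cases: {\rm(a)} $h=1$; {\rm(b)} $h$ is an odd prime
and $4h>n$; {\rm(c)} $h$ is odd and $n=22$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a place of $\bar\Q$ over $p$, and let $\Sigma_-\subset\Sigma$ consist
of the elements of negative valuation. An isocrystal of rank $h$ and slope
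$-1/h$ is simple. Hence Frobenius generates a field of endomorphisms of it,
and the elements of $\Sigma_-$ are conjugate over $\Q_p$. An eigenvalue
with no conjugate in $\Sigma_-$ is an algebraic integer, hence a root of
unity by Kronecker's theorem, hence equal to $1$. This proves (i), with
$h=e|\Sigma_-|$. Write $|\Sigma|=2d$, so that $n=2de$.

Let $\mathcal R$ be the space of functions $\rho:\Sigma\to\Q$ such that
$\rho(\lambda^{-1})=-\rho(\lambda)$ and $\prod\lambda^{\rho(\lambda)}=1$ in
$\bar\Q^\times\otimes\Q$. We must show that $\mathcal R=0$. The space
$\mathcal R$ is Galois-stable, so by (i) it is enough to find one element of
$\Sigma$ at which all $\rho\in\mathcal R$ vanish. Taking valuations gives
\begin{equation}
\label{val}
\sum_{\lambda\in\Sigma_-}\rho(\lambda)=0\qquad(\rho\in\mathcal R).
\end{equation}
This finishes the proof if $|\Sigma_-|=1$.

Otherwise we are in case (b) or (c) with $e=1$. Put $m=h$ in case (b) and
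$m=11$ in case (c). We claim that some Galois element $c$ cyclically
permutes a set $\Phi\subset\Sigma$ of $m$ elements, disjoint from
$\Phi^{-1}$, and fixes every element outside $\Phi\cup\Phi^{-1}$. In case
(b) the decomposition group is transitive on $\Phi=\Sigma_-$, so it induces
a permutation of $\Sigma$ of $m$-power order that is an $m$-cycle on $\Phi$.
This permutation fixes the remaining $d-m<m$ pairs, and it fixes them
pointwise because $m$ is odd. In case (c) the Galois group is transitive on
the $11$ pairs, and we take an element acting with order $11$.

The functions on $\Phi$ with sum zero form an irreducible $\Q[c]$-module.
Suppose that some $\rho\in\mathcal R$ is not constant on $\Phi$. Considering
$(c-1)\rho$, we see that $\mathcal R$ contains this whole module. Then the
quotient of two distinct elements of $\Phi$ is a root of unity, which is
impossible. So every $\rho\in\mathcal R$ is constant on $\Phi$. Since
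$\Sigma_-\subset\Phi\cup\Phi^{-1}$ has odd cardinality, \eqref{val} shows
that the constant is $0$.
\end{proof}

For general $k$, the cubic $Y$ spreads out to a smooth family over a normal
$\F_p$-variety $S$ with function field $k$. We call $Y$ {\sl ordinary} if,
after shrinking $S$, all closed fibres are ordinary. By semicontinuity of
Newton polygons this is the usual notion, and one ordinary closed fibre is
enough.

\section{Tate classes on squares}
\label{tate}

\begin{thm}
\label{skew}
Let $Y$ be a smooth cubic fourfold over a finitely generated field $k$ of
characteristic $p>0$. Then the $G(k)$-module $V$ is semisimple, and
$(\wedge^2V)^{\g}\subset\End(V)$ is spanned over $\Ql$ by skew-adjoint
rational correspondences.
\end{thm}

We first state the results on which the proof rests. Markman's theorem
\cite[Theorem 1.1]{M} concerns projective hyper-K\"ahler manifolds
deformation equivalent to the Hilbert scheme of a fixed number of points on
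a K3 surface. It says that every rational Hodge isometry between the second
cohomology groups of two such manifolds is algebraic.

\begin{lem}
\label{isom}
Let $Y_1,Y_2$ be smooth complex cubic fourfolds. Every Hodge isometry
$u:H^4(Y_1,\Q)_{\rm prim}\to H^4(Y_2,\Q)_{\rm prim}$ is induced by a cycle
with rational coefficients.
\end{lem}

\begin{proof}
Let $F_i$ be the variety of lines on $Y_i$, with Pl\"ucker class
$\theta_i$. By \cite{BD}, it is deformation equivalent to the Hilbert square
of a K3 surface, and $\theta_i$ has square $6$ for the Beauville--Bogomolov
form. Moreover, the incidence correspondence gives a Hodge isomorphism
$\phi_i:H^4(Y_i,\Q)_{\rm prim}(1)\to\theta_i^\perp$ that multiplies the
forms by $-1$. Hence $\int\theta_i^2\phi_i(a)\phi_i(b)=-6(a,b)$, so
$\phi_i^{-1}$ is also algebraic. Extend $\phi_2u\phi_1^{-1}$ by
$\theta_1\mapsto\theta_2$ and apply Markman's theorem.
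\end{proof}

Next we recall the Kuga--Satake construction; see \cite{R,A,MP}. Let $L$ be
the primitive rational cohomology of a complex cubic fourfold, a quadratic
space of signature $(20,2)$. The group $\GG=\mathrm{GSpin}(L)$ carries a
Shimura datum with reflex field $\Q$. This datum embeds in the Siegel datum
of a symplectic space $H$, which is a sum of copies of the Clifford algebra
of $L$. By Zarhin's trick we may assume that $H$ has a lattice self-dual at
$p$. Clifford multiplication embeds $L$ in $\End(H)$. Conjugation gives the
surjection $\Ad:\GG\to\mathrm{SO}(L)$, whose kernel is the group of scalars.

Let $\mathcal A$ be the Siegel moduli scheme over $\Z_{(p)}$ with neat level
$\mathsf K^p\subset\mathrm{GSp}(H\otimes\Af)$. It classifies triples
$(A,\mu,\eta\mathsf K^p)$ up to prime-to-$p$ isogeny. Here $A$ is an abelian
scheme and $\mu$ is a prime-to-$p$ polarization up to a positive unit of
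$\Z_{(p)}$. The level structure $\eta\mathsf K^p$ is a Galois-stable orbit
of symplectic similitudes from $H\otimes\Af$ to the prime-to-$p$ rational
Tate module of $A$. The levels can be chosen so that the Shimura variety
$\Sh$ of $\GG$ is a closed subscheme of $\mathcal A_{\Q}$
\cite[Lemma 2.1.2]{K}. Let $\mathcal S$ be the normalization of its closure
in $\mathcal A$.

Over $\Sh$ there is a distinguished class of maps $\eta$, any two of which
differ by an element of $\GG(\Af)$. It extends to $\mathcal S$ by normality.
For a geometric point $z$ of $\mathcal S$ and any prime $\ell\neq p$, it
defines
$$\GG_{z,\ell}\subset\mathrm{GL}(V_\ell A_z),\qquad
L_{z,\ell}\subset\End(V_\ell A_z),$$
compatibly with specialization. We write $\Aut_{\Q}(A)$ for the algebraic
$\Q$-group of units of the geometric endomorphism algebra of an abelian
variety $A$.

\begin{thm}[Theorem 6 of \cite{KMS}]
\label{kms}
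For each $z\in\mathcal S(\bar\F_p)$ there is a $\Q$-subgroup
$I_z\subset\Aut_{\Q}(A_z)$ with the following property. For every
$\ell\ne p$, the group $I_z\otimes\Ql$ is the centralizer in $\GG_{z,\ell}$
of a sufficiently divisible power of Frobenius.
\end{thm}

We also use the theorem of Tate, Zarhin and Mori (see \cite{Z4}). For an
abelian variety $A$ over $k$, it says that $V_\ell A$ is semisimple and that
$\End(A)\otimes\Ql=\End_{G(k)}(V_\ell A)$.

\begin{proof}[Proof of Theorem \ref{skew}]
Let $R$ be a complete discrete valuation ring of characteristic zero with
residue field $k$, uniformizer $\varpi$ and fraction field $K$. Fix an
isomorphism $\bar K\cong\CC$. We may replace $K$, and with it $k$, by finite
extensions. Let $\mathcal U$ be the $R$-scheme of smooth cubic forms in six
variables, and choose a lifting $\tilde Y\in\mathcal U(R)$ of $Y$.

{\bf Step 1.} {\sl The Kuga--Satake variety of $Y$.}
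There is a connected finite \'etale cover $\mathcal U'$ of
$\mathcal U_{\CC}$ with a period map $\pi:\mathcal U'\to\Sh_{\CC}$. The map
$\pi$ is algebraic by Borel's theorem and smooth by the local Torelli
theorem. It comes with an isometry $\kappa$ of variations of Hodge structure
from the twisted primitive cohomology to the pullback of the variation
defined by $L$.

Enlarging $K$, we may assume that $\mathcal U'$ and $\pi$ are defined over
$K$, and that $\tilde Y$ lifts to a point $\tilde y\in\mathcal U'(K)$. The
geometric monodromy on $\mathcal U'$ is Zariski dense in $\mathrm{SO}(L)$
\cite{B}, so the $\ell$-adic realization $\kappa_\ell$ of $\kappa$ is the
only isometry of these sheaves up to sign. After a quadratic extension,
$\kappa_\ell$ is therefore defined over $K$.

Let $\tilde x=\pi(\tilde y)=(\tilde A,\mu,\eta\mathsf K^p)$, with $\eta$
distinguished. Since $\tilde Y$ is smooth over $R$, inertia acts trivially
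on $L_{\tilde x,\ell}$. So it acts on $V_\ell\tilde A$ by scalars, and these
are $\pm1$ because of the Weil pairing. After enlarging $K$, the criterion
of N\'eron--Ogg--Shafarevich \cite[7.4, Theorem 5]{BLR} gives
$\tilde x\in\mathcal A(R)$, and hence $\tilde x\in\mathcal S(R)$.

Let $x\in\mathcal S(k)$ be the reduction of $\tilde x$, and put $A=A_x$.
Specializing $\kappa_\ell$ along $\tilde y$ gives a $G(k)$-equivariant
isometry
\begin{equation}
\label{ident}
V\cong L_{x,\ell}\subset\End(V_\ell A).
\end{equation}
In particular $V$ is semisimple. We enlarge $K$ for the last time, so that
all geometric endomorphisms of $A$ are defined over $k$.

{\bf Step 2.} {\sl Nearby liftings.}
We claim that $\tilde y$ has a neighbourhood $\Omega$ in $\mathcal U'(K)$,
for the valuation topology, with the following property. Each
$\tilde y'\in\Omega$ defines a lifting of $Y$, the point $\pi(\tilde y')$
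has the same reduction in $\mathcal A(k)$ as $\tilde x$, and specializing
$\kappa_\ell$ along $\tilde y'$ gives the same map \eqref{ident}.

Indeed, $\mathcal U'$ is finite over $\mathcal U_K\times\mathcal A_K$. Let
$\mathcal N$ be the normalization of $\mathcal U\times_R\mathcal A_R$ in
$\mathcal U'$. It is a normal $R$-scheme of finite type with generic fibre
$\mathcal U'$, and $\tilde y$ extends to a point of $\mathcal N(R)$. Both
the primitive cohomology of the cubics and the endomorphisms of the Tate
module of the abelian scheme form lisse sheaves on $\mathcal N$. By
normality, $\kappa_\ell$ extends to a morphism between them. So we may take
for $\Omega$ the set of points of $\mathcal N(R)$ with the same reduction as
$\tilde y$.

{\bf Step 3.} {\sl A group of self-isogenies.}
Spread $x$ out over a normal model of $k$, and let $z\in\mathcal S(\bar\F_p)$
be a specialization. Then $\Aut_{\Q}(A)\subset\Aut_{\Q}(A_z)$. Let $I$ be
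the identity component of $I_z\cap\Aut_{\Q}(A)$. It is a connected linear
group over $\Q$, contained in $\GG_{x,\ell'}$ for every $\ell'\ne p$.

By Theorem \ref{kms}, $\Lie I\otimes\Ql$ is the intersection of
$\End(A)\otimes\Ql$ with $\Lie\GG_{x,\ell}=\Ql\oplus\so(V)$. By the theorem
of Tate, Zarhin and Mori it follows that
\begin{equation}
\label{lieI}
\Lie I\otimes\Ql=\Ql\oplus(\wedge^2V)^{\g}.
\end{equation}

For $j\ge1$ put
$$\Gamma_j=\{g\in I(\Q):\ g,\,g^{-1}\in1+p^j\End(A)\otimes\Z_{(p)}\}.$$
This group is Zariski dense in $I$. To see this, choose a dominant
$\Q$-rational map $\psi$ from an affine space to $I$; it exists because $I$
is unirational. Choose a rational point $t_0$ in the domain of $\psi$. The
rational points $t$ that are $p$-adically close to $t_0$ are Zariski dense,
and for them $\psi(t_0)^{-1}\psi(t)\in\Gamma_j$.

{\bf Step 4.} {\sl For large $j$ and all $g\in\Gamma_j$, the operator
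$\Ad(g)$ on $V$ is a rational correspondence.}
The element $g$ acts on the prime-to-$p$ rational Tate module of $A$, which
is also that of $\tilde A$. This action commutes with the Galois action.
Therefore
$$\tilde x_g=(\tilde A,\mu,g^{-1}\eta\mathsf K^p)$$
is a point of $\mathcal A(R)$. We have $g^{-1}\eta=\eta b$ with
$b\in\GG(\Af)$. So over $\CC$ the point $\tilde x_g$ is a Hecke translate of
$\tilde x$ under $\GG(\Af)$, and thus $\tilde x_g\in\Sh(K)$. The identity of
$\tilde A$ defines a quasi-isogeny $\iota:A_{\tilde x}\to A_{\tilde x_g}$.
Conjugation by $\iota$ is a rational Hodge isometry between the fibres at
$\tilde x$ and $\tilde x_g$ of the variation defined by $L$.

Fix $m\ge1$. By Drinfeld's rigidity lemma \cite[Lemma 1.1.3]{Ka}, the ring
$\End(\tilde A\bmod\varpi^m)$ injects into $\End(A)$, and its image contains
$p^j\End(A)$ for large $j$. For such $j$, each $g\in\Gamma_j$ lifts to a
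prime-to-$p$ quasi-isogeny of $\tilde A\bmod\varpi^m$. The lift multiplies
$\mu$ by a positive unit of $\Z_{(p)}$, because $g$ does. So it is an
isomorphism of triples from $\tilde x_g\bmod\varpi^m$ to
$\tilde x\bmod\varpi^m$.

This has two consequences. First, $\tilde x_g\to\tilde x$ in $\Sh(K)$ as
$j\to\infty$, uniformly in $g\in\Gamma_j$. Second, under the resulting
identification of the two special fibres, $\iota$ reduces to $g$.

Since $\pi$ is smooth and $K$ is complete, $\pi(\Omega)$ is a neighbourhood
of $\tilde x$ in $\Sh(K)$. For large $j$ we may thus write
$\tilde x_g=\pi(\tilde y')$ with $\tilde y'\in\Omega$. Let $\tilde Y'$ be
the corresponding lifting of $Y$. Through $\kappa$, conjugation by $\iota$
becomes a Hodge isometry
$$H^4(\tilde Y_{\CC},\Q)_{\rm prim}\longrightarrow
H^4(\tilde Y'_{\CC},\Q)_{\rm prim}.$$
By Lemma \ref{isom} it is induced by a cycle on
$(\tilde Y\times\tilde Y')_{\bar K}$ with rational coefficients. Specialize
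this cycle to $Y_a\times Y_a$. By Step 2, the specialization acts on $V$ as
$\Ad(g)$.

{\bf Step 5.} {\sl Conclusion.}
By Zariski density, the $\Ql$-span of $\Ad(\Gamma_j)$ in $\End(V)$ contains
the image of $I\otimes\Ql$. Hence it contains the Lie algebra of this image,
which is $(\wedge^2V)^{\g}$ by \eqref{lieI}. Taking skew parts, we find that
$(\wedge^2V)^{\g}$ is spanned by the operators $\Ad(g)-\Ad(g^{-1})$ with
$g\in\Gamma_j$. These are rational correspondences by Step 4.
\end{proof}

By semisimplicity, $V=N\oplus T$ and the identity component of $\mathcal G$
is reductive. In particular, the trace form of $V$ is nondegenerate on $\g$.

\begin{cor}
\label{square}
Suppose that the Tate conjecture holds for $Y$ and that no irreducible
constituent of the $\g_C$-module $T_C$ is self-dual. Then the Tate
conjecture holds for $Y^2$.
\end{cor}

\begin{proof}
We have $M=M_0\oplus T$, where $M_0$ consists of algebraic classes and
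$T^{\g}=0$. Thus
$(M\otimes M)^{\g}=(M_0\otimes M_0)\oplus\End_{\g}(T)$. The second summand
is algebraic by Lemma \ref{gen} and Theorem \ref{skew}.
\end{proof}

\begin{cor}
\label{finite}
Let $Y$ be a smooth cubic fourfold over a finite field of any
characteristic. Then the Tate conjecture holds for $Y^2$. It holds for all
powers of $Y$ if $Y$ has height $h$ and one of the following is true:
\begin{enumerate}
\item[(a)] $h=1$;
\item[(b)] $h$ is an odd prime and $4h>\dim T$, for instance $h=7$ or $11$;
\item[(c)] $h$ is odd and $\dim T=22$.
\end{enumerate}
\end{cor}

\begin{proof}
The Tate conjecture holds for $Y$ by \cite{MP,AKPW}. The algebra $\g$ is
commutative, so $T_C$ is a sum of nonzero characters. None of them is
self-dual, and Corollary \ref{square} applies.

For the second assertion, enlarge $k$ so that Lemma \ref{eigen} applies.
The Zariski closure of the group generated by $\gamma$ is then a torus with
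one independent coordinate for each pair
$\{\lambda,\lambda^{-1}\}\subset\Sigma$. By Remark \ref{weyl}(i), with all
$W_i$ of dimension $1$, the Tate classes on $Y^r$ are spanned by products of
pullbacks of Tate classes on $Y$ and $Y^2$.
\end{proof}

\section{Powers of ordinary cubic fourfolds}
\label{powers}

\begin{thm}
\label{four}
Let $Y$ be an ordinary cubic fourfold over a finitely generated field $k$ of
characteristic $p>0$, and assume that the Tate conjecture holds for $Y$.
Then
$$T_C=B_1\perp\dots\perp B_t,\qquad \g_C=\bb_1\oplus\dots\oplus\bb_t,$$
where the $(B_i,\bb_i)$ are blocks, all of the same kind.
\begin{enumerate}
\item[(i)] Suppose that $\g$ is not semisimple or, equivalently, that
$\wedge^2T$ contains a nonzero Tate class. Then the blocks are linear, and
the Tate conjecture holds for $Y^r$ for every $r$.
\item[(ii)] Suppose that $\g$ is semisimple. Then the blocks are orthogonal
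and $t\le7$. The Tate conjecture holds for all powers of $Y$ if and only if
the lines $\det B_1,\dots,\det B_t$ consist of algebraic classes.
\item[(iii)] Suppose that $T_C$ is an irreducible $\g_C$-module. Then a Tate
class on $Y^r$ is algebraic if $r<\dim T$, or if its codimension is less
than $2\dim T$. If in addition $G(k)$ acts trivially on $N$ and nontrivially
on $\det T$, then every $G(k)$-invariant class on every power of $Y$ is
algebraic.
\end{enumerate}
\end{thm}

\begin{cor}
\label{main}
Let $Y$ be an ordinary cubic fourfold over a finitely generated field of odd
characteristic. If $\g$ is not semisimple, then the Tate conjecture holds
for all powers of $Y$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{main}]
The Tate conjecture holds for $Y$ by \cite[\S5.14]{MP}. Apply Theorem
\ref{four}(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{four}]
Except for the last sentence of (iii), the assertions are unchanged by
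finite extensions of $k$. So we may assume that $\mathcal G$ is connected and
that $G(k)$ acts trivially modulo $\ell^2$ on a lattice in $V$. Then the
eigenvalues of each element of $G(k)$ generate a torsion-free group.

Choose a normal model $S$ of $k$ over which all closed fibres $Y_s$ are
smooth and ordinary. Let $\gamma_s\in\mathcal G$ be a Frobenius element at
$s$. By Chebotarev's theorem, the conjugacy classes of the $\gamma_s$ are
Zariski dense in $\mathcal G$. Each $\gamma_s$ is semisimple, by Theorem
\ref{skew} applied to $Y_s$. By Lemma \ref{eigen}, its eigenvalues different
from $1$ are simple, conjugate over $\Q$, and multiplicatively independent
up to inversion. Hence the Zariski closure of $\langle\gamma_s\rangle$ is a
torus whose Lie algebra over $C$ is spanned by elementary elements.

{\bf Step 1.} {\sl The decomposition.}
Apply Lemma \ref{blocks} to $\g_C\subset\so(V_C)$, and write
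$V_C=B_1\perp\dots\perp B_t\perp U'$. Every $\gamma_s$ acts trivially on
$U'$, and therefore so does $\mathcal G$. A block contains no nonzero
invariant vector. Hence $U'=N_C$, and we obtain the stated decompositions of
$T_C$ and $\g_C$.

The orthogonal blocks and the two halves $W_i,W_i'$ of the linear blocks are
irreducible and pairwise non-isomorphic $\g_C$-modules. So a skew-adjoint
endomorphism commuting with $\g$ vanishes on each orthogonal block, and acts
on $W_i$ and $W_i'$ by opposite scalars. It follows that three conditions
are equivalent: some block is linear; $\g$ is not semisimple;
$(\wedge^2T)^{\g}\ne0$.

{\bf Step 2.} {\sl If one block is linear, then all are.}
By Theorem \ref{skew} there is a skew-adjoint rational correspondence
$\alpha$ that commutes with $\g$ and is nonzero on $T$. By Step 1, it is
invertible on some block and zero on every orthogonal block.

The elements of $\mathcal G$ having an eigenvalue different from $1$ on each
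block form a nonempty open set. Choose $s$ with $\gamma_s$ in this set. For
an eigenvalue $\lambda$ of $\gamma_s$, let $c_\lambda$ be the trace of
$\alpha$ on the corresponding eigenspace. Specializing $\alpha$ to $Y_s$ and
applying the Lefschetz trace formula, we get
$$\sum_\lambda c_\lambda\lambda^j=\tr(\alpha\gamma_s^j\mid V)\in\Q
\qquad(j\ge0).$$
This Vandermonde system determines the $c_\lambda$. So they are algebraic
numbers, and $c_{\sigma\lambda}=\sigma(c_\lambda)$ for all
$\sigma\in\operatorname{Gal}(\bar\Q/\Q)$.

Let $\lambda\ne1$ be an eigenvalue occurring on a block where $\alpha$ is
invertible. Since $\lambda$ is simple, $c_\lambda\ne0$. By conjugation,
$c_\lambda\ne0$ for every $\lambda\ne1$. But an orthogonal block would carry
a simple eigenvalue $\lambda\ne1$ with $c_\lambda=0$. So there is no
orthogonal block.

{\bf Step 3.} {\sl Proof of {\rm(i)}.}
By Steps 1 and 2, $\g_C=\bigoplus\gl(W_i)$ and
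$T_C=\bigoplus(W_i\oplus W_i^*)$. No constituent is self-dual, so the Tate
conjecture holds for $Y^2$ by Corollary \ref{square}. By Remark
\ref{weyl}(i), the Tate classes on $Y^r$ are spanned by products of
pullbacks of Tate classes on $Y$ and $Y^2$. Hence they are algebraic.

{\bf Step 4.} {\sl Proof of {\rm(ii)} and {\rm(iii)}.}
If $\g$ is semisimple, all blocks are orthogonal, and $3t\le22$. The lines
$\det B_i$ are $\g_C$-invariant, so the condition in (ii) is necessary.
Conversely, let $\omega_i$ be an algebraic generator of $\det B_i$. Use the
cup product to contract $\omega_i\otimes\omega_i$ in all but one pair of
factors. The result is a nonzero multiple of $\delta_i$, which is therefore
algebraic. Now (ii) follows from Remark \ref{weyl}(ii).

In case (iii) there is a single block, and it is orthogonal. The tensor
$\delta_1$ is the projector onto $T$. It is algebraic because $N$ consists
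of algebraic classes. The line $\det T$ lies in codimension $2\dim T$ on
$Y^{\dim T}$, so it cannot occur as a factor in the ranges considered. Under
the additional hypothesis, $\mathcal G=\mathrm O(T)$ over the original field
$k$, and $\det T$ is not needed at all. Both assertions follow from Remark
\ref{weyl}(ii).
\end{proof}

\begin{ex}
\label{cyclic}
Let $p$ be odd and let $Y$ be ordinary. Suppose that an automorphism
$\sigma$ of $Y_a$ has an eigenvalue different from $\pm1$ on $T$. Then
$\sigma-\sigma^{-1}$ defines a nonzero Tate class in $\wedge^2T$, and the
Tate conjecture holds for all powers of $Y$.

For $p\ge5$ this covers every ordinary cyclic cubic
$x_5^3=F(x_0,\dots,x_4)$ over every finitely generated field. Indeed, the
covering automorphism has order $3$ and no nonzero fixed vector in $V$.
Cyclic cubics have ten moduli. If $p\equiv1\pmod3$ they are generically
ordinary, since the Fermat cubic is ordinary.
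\end{ex}

\begin{rem}
We have not proved the Tate conjecture for all powers of all cubic
fourfolds. For ordinary $Y$ in odd characteristic, exactly the classes
$\det B_i$ of Theorem \ref{four}(ii) are missing. For non-ordinary $Y$, even
over a finite field, the Frobenius eigenvalues may satisfy multiplicative
relations outside the cases of Corollary \ref{finite}. The resulting Tate
classes are not generated by classes on $Y$ and $Y^2$, and our method does
not reach them.
\end{rem}

\end{document}
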